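\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\La}{\Lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\HH}{H^{\alpha/2}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Periodic waves for fractional KdV and NLS]{A short proof of the stability of periodic waves for the fractional KdV and NLS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

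\begin{abstract}
We give a short, self-contained proof of the theorem of Hakkaev and Stefanov on the existence, non-degeneracy and stability of bell-shaped periodic waves with prescribed $L^2$ norm, for the fractional KdV and NLS equations with dispersion of order $\frac12<\alpha\le2$. Oscillation theory is replaced by one integration by parts, which involves the running average of a null vector and the convexity of the kernel of the dispersion operator. The restriction $a\ne\lambda/2T$ on the parameters is removed. We also show that the original non-degeneracy claim fails for certain constant waves, and we correct it.
\end{abstract}

\maketitle

\section{Introduction}

We study the fractional Korteweg--de Vries equation (fKdV)
\begin{equation}\label{kdv}
u_t-\La^\alpha u_x+(u^2)_x=0
\end{equation}
and the fractional nonlinear Schr\"odinger equation (fNLS)
\begin{equation}\label{nls}
iu_t-\La^\alpha u+|u|u=0
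\end{equation}
for functions of period $2T$ in $x$. The operator $\La^\alpha$ multiplies $e^{i\pi kx/T}$ by $|\pi k/T|^\alpha$. Throughout, $\frac12<\alpha\le2$, so the Benjamin--Ono and KdV equations are included.

Periodic waves of \eqref{kdv} have been constructed by several variational methods \cite{HJ,HS,NLP}. Hakkaev and Stefanov \cite{HS} minimized the energy at fixed $L^2$ norm and obtained non-degenerate, stable waves for both equations. Our purpose is to prove their theorem by a shorter and more elementary route.

The quantities formally conserved by \eqref{kdv} are
\[
\cP(u)=\int|u|^2,\qquad \cH(u)=\frac12\int|\La^{\alpha/2}u|^2-\frac13\int u^3,\qquad \cM(u)=\int u,
\]
where integrals without limits are over $[-T,T]$. Equation \eqref{nls} formally conserves $\cP$ and $\widetilde\cH(u)=\frac12\int|\La^{\alpha/2}u|^2-\frac13\int|u|^3$. A real function $\phi$ gives a traveling wave $\phi(x-\omega t)$ of \eqref{kdv} when
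\begin{equation}\label{prof}
\La^\alpha\phi+\omega\phi-\phi^2+a=0
\end{equation}
for some $a\in\R$. If $a=0$ and $\phi>0$, it also gives a standing wave $e^{i\omega t}\phi$ of \eqref{nls}. Put
\[
\cL_+=\La^\alpha+\omega-2\phi,\qquad \cL_-=\La^\alpha+\omega-\phi .
\]
Linearizing about the two waves leads to the eigenvalue problems
\begin{gather}
\partial_x\cL_+v=zv,\label{ev1}\\
\cL_-v_2=zv_1,\qquad -\cL_+v_1=zv_2.\label{ev2}
\end{gather}

\begin{definition}
A function is \emph{bell-shaped} if it is even and non-increasing on $[0,T]$. A solution $\phi$ of \eqref{prof} is \emph{non-degenerate} if $\Ker\cL_+=\spn\{\phi'\}$. The traveling (standing) wave is \emph{spectrally stable} if \eqref{ev1} (respectively \eqref{ev2}) has no non-zero solution with $\Re z>0$.
\end{definition}

As in \cite{HS}, nonlinear stability is conditional on the Cauchy theory. We need only the following part of \cite[Assumption 1]{HS}.

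\begin{assumption}\label{wp}
Each datum $u_0$ in a given set $X\subset\HH$ (real-valued for fKdV) generates a solution $u\in C([0,\infty);\HH)$ with $u(0)=u_0$. Along it, $\cP,\cH,\cM$ are constant in the case of fKdV, and $\cP,\widetilde\cH$ are constant in the case of fNLS.
\end{assumption}

\begin{definition}
Let $\rho(u)=\inf_y\|u(\cdot+y)-\phi\|_{\HH}$ for fKdV, and $\rho(u)=\inf_{y,\theta}\|u(\cdot+y)-e^{i\theta}\phi\|_{\HH}$ for fNLS. The wave is \emph{orbitally stable} if for each $\varepsilon>0$ there is $\delta>0$ such that $u_0\in X$ and $\|u_0-\phi\|_{\HH}<\delta$ imply $\sup_{t>0}\rho(u(t))<\varepsilon$.
\end{definition}

\begin{theorem}\label{main}
Let $\alpha\in(\frac12,2]$, $T>0$, $\lambda>0$, $a\in\R$, and put $c=\sqrt{\lambda/2T}$. Then $\cE=\cH+a\cM$ attains its minimum over the real $u\in\HH$ with $\cP(u)=\lambda$. After a translation, every minimizer $\phi$ is a bell-shaped $H^\infty$ solution of \eqref{prof} for some $\omega$, and $\phi>0$ if $a\le0$. Moreover:
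\begin{enumerate}
\item[(i)] $\phi$ is non-degenerate, unless $\phi\equiv c$ and $c+a/c\in\{0,(\pi/T)^\alpha\}$.
\item[(ii)] The traveling wave $\phi(x-\omega t)$ is spectrally stable. Under Assumption \ref{wp}, it is orbitally stable.
\item[(iii)] If $a=0$, then $\Ker\cL_-=\spn\{\phi\}$ and the standing wave $e^{i\omega t}\phi$ is spectrally stable. Under Assumption \ref{wp}, it is orbitally stable.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item This is \cite[Theorem 1]{HS}, without the restriction $a\ne\lambda/2T$ imposed there, and with one correction. The exception in (i) does not appear in \cite{HS}, and the statement there is false without it. Section \ref{s:exc} gives parameters on both exceptional curves for which no positive bell-shaped wave is non-degenerate. Stability holds with no exception.
\item The waves in \cite{HS} are meant to be positive. For $a\le0$ ours are positive, and they are the minimizers considered there. For $a>0$ ours need not be positive, and a positive non-degenerate wave need not exist. Section \ref{s:pos} shows that if positivity is demanded, the conclusions of \cite{HS} still hold off countably many curves in the $(\lambda,a)$ plane. It also proves them for every positive non-constant wave constructed in \cite{HS}.
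\end{itemize}

The proof in \cite{HS} combines the fractional P\'olya--Szeg\H{o} inequality, a study of the minimal energy as a function of $\lambda$, an instability index formula, and a modulation argument for each equation. Its deepest input is the oscillation theorem of Frank and Lenzmann \cite{FL}, in the periodic form of Hur and Johnson \cite{HJ}, which rests on the nodal domains of an extension to two dimensions. The non-degeneracy results of \cite{NLP} rest on the same theorem. We use none of these tools.

On the line, Fall and Weth \cite{FW} treated all positive solutions of the quadratic problem, still by means of the extension. Jiang, Zeng and Zhou \cite{JZZ} recently proved non-degeneracy on the line by convexity along the height interpolation of Delgadino, Yan and Yao \cite{DYY}. They use a series expansion of the kinetic energy, and a second interpolation when $\alpha<1$. On the circle some form of minimality has to enter, because degenerate single-lobe waves occur for small $\alpha$ \cite{NLP}.

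Here is the main idea. A shift $\psi=\phi-b$ of the wave is positive and satisfies $\cL_+\psi=-\psi^2$. Given an even $h\in\Ker\cL_+$, we form the running average of $h/\psi$ with weight $\psi^3$ and write it as a difference of two non-decreasing functions. This induces a splitting $h=f_1-f_2$. The convexity of the kernel of $\La^\alpha$ gives $\ip{\cL_+f_1}{f_2}\le0$, which forces $f_1,f_2\in\Ker\cL_+$. Null vectors have mean zero, and for the $f_i$ this is possible only if they vanish.

We have not seen this splitting (Lemma \ref{split}) elsewhere. It was suggested by the height function of \cite{DYY}, whose first variation is a running average, and it follows the pattern of a Perron--Frobenius argument. The other devices are known. Identity \eqref{welford} is a continuous form of the Helmert--Welford formula for updating a covariance \cite{W}, and \eqref{gsr} is the ground state representation \cite{FS}. Symmetry comes from polarization \cite{BS}. Orbital stability comes from the method of Cazenave and Lions \cite{CL}, together with the observation that separated orbits of minimizers are individually stable \cite{St}. Analyticity is used to separate orbits, for a different equation, in \cite{An}.

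Section \ref{s:pre} contains two lemmas on $\La^\alpha$, and Section \ref{s:var} constructs the waves. Section \ref{s:nd} proves non-degeneracy and spectral stability, and Section \ref{s:orb} proves orbital stability. Section \ref{s:rem} justifies the two remarks above and is not needed for Theorem \ref{main}.

\section{Preliminaries}\label{s:pre}

We write $\ip fg=\int f\bar g$, $\|f\|^2=\ip ff$ and $\|f\|_{\HH}^2=\|\La^{\alpha/2}f\|^2+\|f\|^2$. For $f,g\in\HH$, pairings such as $\ip{\La^\alpha f}{g}$ are meant in the sense of forms. Functions are $2T$-periodic, and they are real-valued except in Sections \ref{s:spec} and \ref{s:onls}.

\subsection{The kernel of $\La^\alpha$}
Let $\alpha<2$. By scaling, $|\xi|^\alpha=C_\alpha\int_\R(1-\cos\xi s)|s|^{-1-\alpha}ds$ with $C_\alpha>0$. Put $j(s)=C_\alpha\sum_{n\in\mathbb Z}|s+2nT|^{-1-\alpha}$. Comparing Fourier coefficients gives
\begin{align}
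\La^\alpha f(x)&=\mathrm{p.v.}\int j(s)\,(f(x)-f(x+s))\,ds,\label{point}\\
\ip{\La^\alpha f}{g}&=\frac12\iint j(x-y)\,(f(x)-f(y))\,\overline{(g(x)-g(y))}\,dx\,dy,\label{form}
\end{align}
for smooth $f$ and for $f,g\in\HH$ respectively. In particular
\begin{equation}\label{abs}
\|\La^{\alpha/2}|f|\|\le\|\La^{\alpha/2}f\|,
\end{equation}
which is classical for $\alpha=2$. The function $j$ is even and periodic. It is strictly convex on $(0,2T)$ and symmetric about $T$, so it decreases strictly on $(0,T]$. Hence, for $0<x<y<T$,
\begin{equation}\label{ker}
j(y-x)-j(y+x)>0,\qquad \partial_x\big[j(y-x)+j(y+x)\big]\ge0 .
\end{equation}
The first inequality will control odd functions, and the second even ones.

\subsection{Two lemmas}
For odd $f$, let $f^\sharp$ be the odd function equal to $|f|$ on $(0,T)$.

\begin{lemma}\label{odd}
Let $f$ be smooth and odd.
\begin{enumerate}
\item[(a)] $f^\sharp$ is Lipschitz and $\|\La^{\alpha/2}f^\sharp\|\le\|\La^{\alpha/2}f\|$.
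\item[(b)] If $f\ge0$ on $(0,T)$ and $\La^\alpha f=Wf$ with $W$ continuous, then either $f>0$ on $(0,T)$ or $f\equiv0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $f(0)=f(T)=0$, the function $f^\sharp$ is Lipschitz, and equality holds for $\alpha=2$. For $\alpha<2$, by \eqref{form} and \eqref{ker},
\[
\|\La^{\alpha/2}f\|^2-\|\La^{\alpha/2}f^\sharp\|^2=2\int_0^T\!\!\int_0^T[j(y-x)-j(y+x)]\big(|f(x)f(y)|-f(x)f(y)\big)\,dx\,dy\ge0 .
\]
(b) Suppose that $f(x)=0$ with $x\in(0,T)$. Then $f'(x)=0$, and for $\alpha=2$ ODE uniqueness gives $f\equiv0$. For $\alpha<2$, \eqref{point} gives $0=\int_0^T[j(y-x)-j(y+x)]f(y)\,dy$, so again $f\equiv0$.
\end{proof}

For a smooth $\psi>0$ and Lipschitz $g_1,g_2$, put
\[
D(g_1,g_2)=\ip{\La^\alpha(\psi g_1)}{\psi g_2}-\ip{\La^\alpha\psi}{\psi g_1g_2}.
\]
For $\alpha=2$ this equals $\int\psi^2g_1'g_2'$. For $\alpha<2$, expanding the integrands in \eqref{form} gives
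\begin{equation}\label{gsr}
D(g_1,g_2)=\frac12\iint j(x-y)\psi(x)\psi(y)\,(g_1(y)-g_1(x))(g_2(y)-g_2(x))\,dx\,dy .
\end{equation}
The next lemma is the heart of the paper.

\begin{lemma}\label{split}
Let $\psi$ be smooth, positive and bell-shaped. Let $g$ be smooth and even, with $\int\psi^3g=0$. Then $g=g_1-g_2$, where $g_1,g_2$ are even and Lipschitz, and
\begin{enumerate}
\item[(a)] $G_i(x):=\int_0^x\psi^3g_i\le0$ on $[0,T]$, and $G_i(T)=0$;
\item[(b)] $\int\psi^3g_1g_2=0$;
\item[(c)] $D(g_1,g_2)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on $[0,T]$ and extend evenly. Put
\[
N(x)=\int_0^x\psi^3,\qquad A(x)=\frac1{N(x)}\int_0^x\psi^3g,\qquad r=g-A .
\]
The running average $A$ is smooth on $[0,T]$, with $A(T)=0$ and $NA'=\psi^3r$. Define
\[
r_1=\max(r,0),\qquad r_2=\max(-r,0),\qquad A_i(x)=-\int_x^T\frac{\psi^3r_i}{N},\qquad g_i=A_i+r_i .
\]
Since $0\le A_i'\le|A'|$, each $A_i$ is Lipschitz, non-decreasing and non-positive. Also $A=A_1-A_2$, so $g=g_1-g_2$. From $NA_i'=\psi^3r_i$ we get $G_i=NA_i$, which proves (a).

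For any constants $t_1,t_2$, the relations $NA_i'=\psi^3r_i$ and $r_1r_2=0$ give
\begin{equation}\label{welford}
\frac{d}{dx}\Big[N\,(t_1-A_1)(t_2-A_2)\Big]=\psi^3\,(t_1-g_1)(t_2-g_2).
\end{equation}
Integrating over $[0,T]$ with $t_1=t_2=0$ proves (b).

If $\alpha=2$, then (c) holds with equality. Indeed, $g_i'=r_i'+\psi^3r_i/N$ vanishes a.e.\ on $\{r_i=0\}$, so $g_1'g_2'=0$ a.e.

Let $\alpha<2$. Fix $y\in(0,T)$, take $t_i=g_i(y)$, and let $F_y(x)$ be the bracket in \eqref{welford}. For $x\le y$ we have $t_i\ge A_i(y)\ge A_i(x)$. Hence
\[
F_y\ge0\ \text{ on }[0,y],\qquad F_y(0)=0,\qquad F_y(y)=N(y)r_1(y)r_2(y)=0 .
\]
By evenness, \eqref{gsr} and \eqref{welford},
\[
D(g_1,g_2)=2\int_0^T\psi(y)\int_0^yK_y(x)F_y'(x)\,dx\,dy,\qquad K_y(x)=\frac{j(y-x)+j(y+x)}{\psi(x)^2}.
\]
The function $K_y$ is non-decreasing on $[0,y)$, by \eqref{ker} and because $\psi$ is bell-shaped. As $x\uparrow y$, we have $K_y=O((y-x)^{-1-\alpha})$, while $F_y'=O((y-x)^2)$ and so $F_y=O((y-x)^3)$. An integration by parts therefore produces no boundary terms, and
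\[
\int_0^yK_yF_y'\,dx=-\int_0^yK_y'F_y\,dx\le0.\qedhere
\]
\end{proof}

\section{The variational problem}\label{s:var}

Let $m=\inf\{\cE(u):u\in\HH,\ \cP(u)=\lambda\}$. For a solution $\phi$ of \eqref{prof}, write $q(f,g)=\ip{\cL_+f}{g}$ and $q(f)=q(f,f)$.

\begin{proposition}\label{var}
The number $m$ is finite. If $\cP(u_n)\to\lambda$ and $\cE(u_n)\to m$, then a subsequence of $u_n$ converges in $\HH$ to a minimizer. Every minimizer $\phi$ is a smooth solution of \eqref{prof}, is positive if $a\le0$, and satisfies
\begin{equation}\label{second}
q\ge0\quad\text{on }\{\phi\}^\perp .
\end{equation}
A translate of $\phi$ is bell-shaped. If $\phi$ is bell-shaped and non-constant, then
\begin{enumerate}
\item[(a)] $\phi'<0$ on $(0,T)$, and the odd elements of $\Ker\cL_+$ are the multiples of $\phi'$;
\item[(b)] for some $b\in\R$, the function $\psi=\phi-b$ is positive and $\cL_+\psi=-\psi^2$;
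\item[(c)] $\omega\ne0$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of this section.

\subsection{Existence of minimizers}\label{s:comp}
Sobolev embedding and interpolation give
\begin{equation}\label{gn}
\int|u|^3\le C\|u\|_{H^{1/6}}^3\le C\|u\|_{\HH}^{1/\alpha}\|u\|^{3-1/\alpha}.
\end{equation}
Since $1/\alpha<2$, the number $m$ is finite and $u_n$ is bounded in $\HH$. A subsequence converges to some $u$, weakly in $\HH$ and strongly in $L^3$. Then $\cP(u)=\lambda$ and $m\le\cE(u)\le\lim\cE(u_n)=m$. So $u$ is a minimizer and $\|\La^{\alpha/2}u_n\|\to\|\La^{\alpha/2}u\|$, which makes the convergence strong.

\subsection{First and second variations}
A minimizer $\phi$ solves \eqref{prof} weakly, with a Lagrange multiplier $\omega$. Since $\HH\subset L^4$, the equation gives $\phi\in H^\alpha$. As $H^s$ is an algebra for $s>\frac12$, iteration gives $\phi\in H^\infty$. In the same way, every $h\in\HH$ with $\cL_+h=0$ is smooth. Differentiating \eqref{prof} gives $\cL_+\phi'=0$, and pairing it with $1$ and with $\phi$ gives
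\begin{equation}\label{mult}
\omega\int\phi=\lambda-2Ta,\qquad \omega\lambda=\int\phi^3-\|\La^{\alpha/2}\phi\|^2-a\int\phi .
\end{equation}
The functional $S=\cE+\frac\omega2\cP$ is a cubic polynomial with $S'(\phi)=0$, so
\begin{equation}\label{taylor}
S(\phi+w)-S(\phi)=\frac12q(w)-\frac13\int w^3 .
\end{equation}
If $h\perp\phi$ and $\cP(h)=\lambda$, then $\phi+w=\phi\cos t+h\sin t$ satisfies the constraint. Letting $t\to0$ in \eqref{taylor} proves \eqref{second}. By the Cauchy--Schwarz inequality for $q$ on $\{\phi\}^\perp$,
\begin{equation}\label{null}
h\perp\phi\ \text{ and }\ q(h)=0\quad\Longrightarrow\quad\cL_+h\in\spn\{\phi\}.
\end{equation}

\subsection{Symmetry and monotonicity}
Translate $\phi$ so that $\int\phi\sin(\pi x/T)=0$, and split it into even and odd parts, $\phi=\phi_e+\phi_o$. Then $\phi_o$ has a zero in $(0,T)$. The function $\phi_e+\phi_o^\sharp$ is obtained from $\phi$ by exchanging the values at some pairs of points $\pm x$. This preserves $\int\phi^k$ for $k=1,2,3$. Since $\La^\alpha$ preserves parity, Lemma \ref{odd}(a) shows that $\phi_e+\phi_o^\sharp$ is again a minimizer. So it is smooth and solves \eqref{prof} with some multiplier $\tilde\omega$. The odd part of this equation is $\La^\alpha\phi_o^\sharp=(2\phi_e-\tilde\omega)\phi_o^\sharp$. Lemma \ref{odd}(b) gives $\phi_o\equiv0$, so $\phi$ is even.

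Now let $\phi$ be any even minimizer, and let $h\in\Ker\cL_+$ be odd. Odd functions are orthogonal to $\phi$, so $0\le q(h^\sharp)\le q(h)=0$. By \eqref{null} and parity, $\cL_+h^\sharp=0$. By Lemma \ref{odd}(b), either $h\equiv0$ or $h$ has no zero in $(0,T)$. Thus the odd part of $\Ker\cL_+$ has dimension at most one. If $\phi$ is non-constant, this part is spanned by $\phi'$, and $\phi'\ne0$ on $(0,T)$. So $\phi$ or $\phi(\cdot+T)$ is bell-shaped, and (a) holds.

\subsection{The shifted profile}
Let $\phi$ be bell-shaped and non-constant. At the minimum point $T$ we have $\La^\alpha\phi(T)<0$. For $\alpha<2$ this follows from \eqref{point}. For $\alpha=2$, the equality $\phi''(T)=0$ would give $\phi'\equiv0$, by uniqueness for the ODE $\cL_+\phi'=0$.

Equation \eqref{prof} reads $\La^\alpha\phi=p(\phi)$, where $p(t)=t^2-\omega t-a$. Thus $p(\min\phi)<0$, and $p$ has a root $b<\min\phi$. For $\psi=\phi-b>0$, Taylor's formula gives
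\[
\cL_+\psi=p(\phi)-p'(\phi)\psi=p(b)-\psi^2=-\psi^2,
\]
which is (b).

Suppose that $\omega=0$. Then $b^2=a=\lambda/2T$ by \eqref{mult}, so the constant $b$ satisfies the constraint. But \eqref{taylor} with $w=-\psi$ gives $\cE(b)-\cE(\phi)=-\frac16\int\psi^3<0$. This contradiction proves (c).

Finally, let $a\le0$. By \eqref{abs}, $\cE(|u|)<\cE(u)$ unless $u\ge0$, so minimizers are non-negative. A constant minimizer therefore equals $c$. A non-constant one has $\min\phi\ne0$, because $p(\min\phi)<0\le p(0)$. This proves Proposition \ref{var}.

\section{Non-degeneracy and spectral stability}\label{s:nd}

\subsection{Weak non-degeneracy}
In this subsection and the next, $\phi$ is a non-constant bell-shaped minimizer and $\psi$ is given by Proposition \ref{var}(b). Note that $q(\psi)=-\int\psi^3<0$.

\begin{lemma}\label{weak}
\textup{(a)} Every $h\in\Ker\cL_+$ is orthogonal to $\phi$, to $1$ and to $\psi^2$.

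\textup{(b)} If $f\in\HH$, $f\perp\psi^2$ and $q(f)\le0$, then $\cL_+f=0$.
\end{lemma}

\begin{proof}
(a) If $\ip h\phi\ne0$, then $\psi-th\perp\phi$ for some $t$. But $q(\psi-th)=q(\psi)<0$, contrary to \eqref{second}. So $h\perp\phi$. Also, $h$ is orthogonal to $\cL_+\psi=-\psi^2$ and to $\cL_+1=\omega-2\phi$, and $\omega\ne0$.

(b) Let $Y=\{\psi^2\}^\perp$, so that $\HH=Y\oplus\spn\{\psi\}$ and $q(Y,\psi)=0$. If $q(f)<0$ for some $f\in Y$, then $q$ is negative definite on the plane spanned by $f$ and $\psi$. This plane meets $\{\phi\}^\perp$ non-trivially, contrary to \eqref{second}. Hence $q\ge0$ on $Y$. If $f\in Y$ and $q(f)=0$, then $q(f,\cdot)$ vanishes on $Y$ by Cauchy--Schwarz, and it vanishes on $\psi$.
\end{proof}

\subsection{Proof of non-degeneracy}
The operator $\cL_+$ preserves parity. By Proposition \ref{var}(a), it suffices to show that every even $h\in\Ker\cL_+$ vanishes.

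Since $h\perp\psi^2$, Lemma \ref{split} applies to $g=h/\psi$. Put $f_i=\psi g_i$. Then $h=f_1-f_2$, and $f_i\perp\psi^2$ because $G_i(T)=0$. By the definition of $D$ and Lemma \ref{split}(b), (c),
\[
q(f_1,f_2)=D(g_1,g_2)+\ip{\cL_+\psi}{\psi g_1g_2}=D(g_1,g_2)-\int\psi^3g_1g_2\le0 .
\]
Since $q(h,\cdot)=0$, we have $q(f_1)=q(f_2)=q(f_1,f_2)\le0$. By Lemma \ref{weak}(b), both $f_i$ lie in $\Ker\cL_+$. By Lemma \ref{weak}(a), they have mean zero. Therefore
\[
0=\int_0^Tf_i=\int_0^T\frac{G_i'}{\psi^2}=2\int_0^T\frac{\psi'\,G_i}{\psi^3}.
\]
As $\psi'<0$ and $G_i\le0$ on $(0,T)$, this forces $G_i\equiv0$. Hence $f_1=f_2=0$ and $h=0$.

\subsection{Constant minimizers}\label{s:const}
If $\phi\equiv\pm c$, then
\begin{equation}\label{const}
\omega=\pm(c-a/c),\qquad \cL_+=\La^\alpha\mp(c+a/c).
\end{equation}
The constant $-c$ can be a minimizer only if $a>0$, and then $\cL_+>0$. If $c$ is a minimizer, then \eqref{second} gives $c+a/c\le(\pi/T)^\alpha$. So $\Ker\cL_+=\{0\}$ unless $c+a/c$ equals $0$ or $(\pi/T)^\alpha$. This completes the proof of Theorem \ref{main}(i).

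\subsection{Spectral stability}\label{s:spec}
Let $\phi$ be any minimizer and let $\Re z>0$. Since $\cL_+$ is real, \eqref{second} and \eqref{null} also hold for complex functions.

Suppose that $v$ solves \eqref{ev1}. Then $z\ip v\phi=-\ip v{\cL_+\phi'}=0$, so $v\perp\phi$. The number $zq(v)=\ip{\partial_x\cL_+v}{\cL_+v}$ is purely imaginary and $q(v)$ is real, so $q(v)=0$. By \eqref{null}, $\cL_+v=\mu\phi$ for some $\mu$, and hence $zv=\mu\phi'$. Thus $\cL_+v=0$, and \eqref{ev1} gives $v=0$.

Now let $a=0$. Then $\cL_-\phi=0$, and $\cL_-=\cL_++\phi$ is positive definite on $\{\phi\}^\perp$ because $\phi>0$. Hence
\begin{equation}\label{minus}
\cL_-\ge0,\qquad\Ker\cL_-=\spn\{\phi\}.
\end{equation}
If $(v_1,v_2)$ solves \eqref{ev2}, then $v_1=z^{-1}\cL_-v_2\perp\phi$, so $q(v_1)\ge0$. Moreover,
\[
\bar z\ip{\cL_-v_2}{v_2}=|z|^2\ip{v_1}{v_2}=-z\,q(v_1).
\]
Taking real parts gives $\ip{\cL_-v_2}{v_2}=0$. So $\cL_-v_2=0$, and \eqref{ev2} gives $v_1=v_2=0$.

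\section{Orbital stability}\label{s:orb}

The Lyapunov argument in \cite{HS} uses the coercivity of $\cL_+$ on $\{\phi,\phi'\}^\perp$. This requires $\ip{\cL_+^{-1}\phi}{\phi}\ne0$, which does not follow from \eqref{second} and non-degeneracy alone. The argument below needs no such condition.

\subsection{Counting the minimizers}
We use the analytic implicit function theorem \cite[Chapter 4]{BT} in the following form. Let $\Phi(u,\omega)$ be a real-analytic map between Banach spaces, with $\omega\in\R$. If $\Phi(u_0,\omega_0)=0$ and $\partial_u\Phi(u_0,\omega_0)$ is an isomorphism, then the zeros of $\Phi$ near $(u_0,\omega_0)$ form the graph of an analytic curve $\omega\mapsto u_\omega$.

\begin{proposition}\label{count}
Up to translation, there are at most countably many minimizers.
\end{proposition}

\begin{proof}
By Proposition \ref{var}, the set $\cG$ of even minimizers is compact in $\HH$ and contains a translate of every minimizer. By \eqref{mult}, the multiplier $\omega(\phi)$ is a continuous function on $\cG$. The isolated points of $\cG$ are countable in number, and $\cG$ contains at most two constants. So it suffices to show that the set $\cA$ of non-constant, non-isolated points of $\cG$ is empty.

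Let $\phi\in\cA$. The map $\Phi(u,\omega)=\La^\alpha u+\omega u-u^2+a$ is a continuous polynomial from $\HH_{\rm even}\times\R$ to $H^{-\alpha/2}_{\rm even}$. Its $u$-derivative at $(\phi,\omega(\phi))$ is $\cL_+$. This is a compact perturbation of $\La^\alpha+1$, and it is injective on even functions by Theorem \ref{main}(i). So it is an isomorphism, and we obtain an analytic curve $u_\omega$ through $\phi$.

All points of $\cG$ near $\phi$ lie on this curve. Hence the zeros of the analytic function $(\cP(u_\omega)-\lambda)^2+(\cE(u_\omega)-m)^2$ accumulate at $\omega(\phi)$, and the function vanishes identically. Thus $u_\omega\in\cA$ for all $\omega$ near $\omega(\phi)$.

Since $\omega(\phi)\ne0$ on $\cA$, the bounded set $O=\{|\omega(\phi)|:\phi\in\cA\}$ is therefore open in $\R$. By compactness, each boundary point of $O$ equals $|\omega(\phi)|$ for some $\phi\in\overline\cA\setminus\cA$. Such a $\phi$ is not isolated, so it is constant, and $|\omega(\phi)|=|c-a/c|$ by \eqref{const}. But a non-empty bounded open subset of $\R$ has at least two boundary points. So $\cA$ is empty.
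\end{proof}

\subsection{The fKdV waves}\label{s:okdv}
Fix a minimizer $\phi$. The function $\rho$ is continuous and translation invariant. By Proposition \ref{count}, it takes at most countably many values on the set of minimizers. So there are arbitrarily small $\varepsilon>0$ that are not such values. Fix one of them. It suffices to show that $\rho(u(t))<\varepsilon$ for all $t$ whenever $u_0\in X$ is close enough to $\phi$.

Otherwise, by continuity in time, there are solutions $u_n$ and times $t_n$ with
\begin{equation}\label{exit}
u_n(0)\to\phi\ \text{ in }\HH,\qquad\rho(u_n(t_n))=\varepsilon .
\end{equation}
The conservation laws give $\cP(u_n(t_n))\to\lambda$ and $\cE(u_n(t_n))\to m$. By Proposition \ref{var}, a subsequence of $u_n(t_n)$ converges to a minimizer. There $\rho=\varepsilon$, contrary to the choice of $\varepsilon$.

\subsection{The fNLS waves}\label{s:onls}
Let $a=0$, and minimize $\widetilde\cH$ over complex $u$ with $\cP(u)=\lambda$. By \eqref{abs}, $\widetilde\cH(u)\ge\cH(|u|)\ge m$, with equality at every real minimizer of $\cH$. So the minimum is $m$. If $u$ attains it, then $\varphi=|u|$ is a real minimizer and $\|\La^{\alpha/2}u\|=\|\La^{\alpha/2}\varphi\|$. For the operator $\cL_-$ of $\varphi$, this gives $\ip{\cL_-u}{u}=\ip{\cL_-\varphi}{\varphi}=0$. By \eqref{minus}, $u=e^{i\theta}\varphi$ for a constant $\theta$.

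Thus the complex minimizers form at most countably many orbits under translations and phase rotations. The arguments of Sections \ref{s:comp} and \ref{s:okdv} now apply verbatim, with $\widetilde\cH$ in place of $\cE$. This completes the proof of Theorem \ref{main}. \qed

\section{Comparison with the original statement}\label{s:rem}

Write $\nu=(\pi/T)^\alpha$, and let $\bar\phi$ be the mean of $\phi$. By \eqref{mult}, a non-negative solution of \eqref{prof} with $\cP(\phi)=\lambda$ satisfies
\begin{equation}\label{mean}
\omega\bar\phi=c^2-a,\qquad0<\bar\phi\le c .
\end{equation}

\subsection{The exception in (i) is necessary}\label{s:exc}
Let $a=-c^2$, and let $\phi\ge0$ be a solution with $\cP(\phi)=\lambda$. Then $\omega\ge2\bar\phi$ by \eqref{mean}. Pairing \eqref{prof} with $v=\phi-\bar\phi$ gives
\[
\|\La^{\alpha/2}v\|^2\le\int v^3\le\|v\|\,\|v\|_{L^4}^2\le C\sqrt\lambda\,\|\La^{\alpha/2}v\|^2 .
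\]
So for small $\lambda$ the only such solution is $\phi\equiv c$. It has $\phi'=0$, while the kernel of $\cL_+=\La^\alpha$ contains the constants.

For the other curve, take $\alpha=1$, $T=\pi$ and $a=0$. By the classification of Amick and Toland \cite{AT}, the non-constant positive bell-shaped solutions are $\sinh\gamma/(\cosh\gamma-\cos x)$ with $\gamma>0$. They have $\cP=2\pi\coth\gamma>2\pi$; see also \cite[Section 1]{NLP}. So for $\lambda=2\pi$ the only positive bell-shaped wave is $\phi\equiv1$, and $\Ker\cL_+=\spn\{\cos x,\sin x\}$.

\subsection{Positive waves for $a>0$}\label{s:pos}
The constant $c$ is always a positive bell-shaped solution with $\cP=\lambda$. It is spectrally stable for fKdV, since $\partial_x\cL_+$ has an imaginary symbol. It is orbitally stable as well. Indeed, for $w=u-c$ the conservation laws keep $\|w\|$ and $\cH(w)$ constant, and then \eqref{gn} keeps $\|w\|_{\HH}$ small. By \eqref{const}, it is non-degenerate unless $c+a/c=k^\alpha\nu$ for an integer $k\ge1$. Off these curves, all the fKdV conclusions of \cite[Theorem 1]{HS} thus hold with a positive wave.

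On these curves they can fail. Let $\phi\ge0$ be a non-constant bell-shaped solution with $\cP(\phi)=\lambda$. Pairing $\cL_+\phi'=0$ with $\sin(\pi x/T)$ gives
\[
\int(\nu+\omega-2\phi)\,\phi'\sin(\pi x/T)=0 .
\]
Since $\phi'\sin(\pi x/T)\le0$, we get $\nu+\omega>0$, and then $a<c^2+c\nu$ by \eqref{mean}. So if $c+a/c=k^\alpha\nu\ge2c+\nu$, the only non-negative bell-shaped wave is the degenerate constant $c$.

Finally, \cite{HS} minimizes $\widetilde\cH(u)+a\int|u|$ subject to $\cP(u)=\lambda$. Suppose that $a\ne c^2$, and that an even non-constant minimizer $\phi$ of that problem has $\inf\phi>0$. Small smooth variations preserve positivity, so \eqref{prof} and \eqref{second} hold, and $\omega\ne0$ by \eqref{mean}. Our proofs of Proposition \ref{var}(a), (b), of non-degeneracy and of spectral stability use nothing else, so they apply to $\phi$.

This wave is also orbitally stable. If $h\perp1,\phi$ and $q(h)=0$, then $\cL_+h=\mu\phi$ with $\mu\int\phi=\ip h{\cL_+1}=0$, so $h\in\spn\{\phi'\}$. Since $q$ is a compact perturbation of $\|\cdot\|_{\HH}^2$, there is $\kappa>0$ such that
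\[
q(w)\ge\kappa\|w\|_{\HH}^2-C\ip w1^2-C\ip w\phi^2
\]
whenever $w$ is $\HH$-orthogonal to $\phi'$. In the situation \eqref{exit}, apply this to $w_n=u_n(t_n,\cdot+y_n)-\phi$, where $y_n$ attains the infimum in $\rho$. Here $\ip{w_n}1\to0$ and $2\ip{w_n}\phi+\|w_n\|^2\to0$. Then \eqref{taylor} and the conservation of $S$ give $0\ge\frac\kappa2\varepsilon^2-C\varepsilon^3$, which is impossible for small $\varepsilon$.

\end{document}
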